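\documentclass[aps,pre,onecolumn,floatfix]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\bareta}{\bar\eta}

\begin{document}

\title{Exact Lynden-Bell theory of quasi stationary states for arbitrary water-bags and their continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lynden-Bell variational problem for the Hamiltonian Mean Field (HMF) model is solved for every bounded initial condition whose support has finite area $V$. The single Fermi-Dirac profile previously proposed for multi-level water-bags is never the maximizer. The transition energy lies between two explicit functions of $V$ and $Q=\int f^2$, which merge at $1/2+VQ/4$ in the dilute limit. A water-bag with $n$ levels can undergo $n-1$ phase transitions. The limit of infinitely many levels is also determined. For a profile supported on an infinite area, the prediction collapses onto a state of minimal energy, whatever the energy of the system.
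\end{abstract}

\maketitle

\section{Introduction}

Systems with long range interactions do not relax directly to thermal equilibrium. They first reach Quasi Stationary States (QSSs), whose lifetime diverges with the number of particles and which are described by the Vlasov equation \cite{review}. Lynden-Bell proposed to predict these states by maximizing a mixing entropy at fixed energy and fixed area of each level of the distribution function \cite{LB}.

The usual testing ground is the Hamiltonian Mean Field (HMF) model \cite{AR}. For an initial condition with a single level, or water-bag, the theory gives a Fermi-Dirac distribution. The corresponding phase diagram has been computed numerically \cite{Antoniazzi,Chav}. At a given level it shows at most two transitions between global entropy maxima \cite{Staniscia}. Simulations confirm the theory only in part \cite{PL}.

Assllani, Fanelli, Turchi, Carletti and Leoncini \cite{source} considered $n$ levels. They obtained a single Fermi-Dirac profile, reported a transition energy insensitive to the levels, and proposed to reach smooth profiles by increasing $n$. Their calculation, however, assumes that the levels are mixed in the same proportions everywhere. The unrestricted stationarity equations have long been known \cite{LB,Chav2}, and the analogous problem for two-dimensional flows in bounded domains has a rigorous foundation \cite{MR}. Ewart, Nastac and Schekochihin \cite{Ewart} solved these equations, numerically and asymptotically, for a homogeneous plasma with a continuum of levels. They found that a lower cutoff on the levels is needed and that a dilute halo carries much of the energy. Multi-level equilibria have also been computed for one-dimensional gravity \cite{Nastac}. To our knowledge, the global maximizers and phase transitions of the multi-level HMF problem have not been determined.

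The aim of this paper is to treat that problem rigorously and without any ansatz. We characterize the maximizers (Theorem \ref{t1}), locate the transition (Theorem \ref{t2}), find the continuum limit (Theorem \ref{t3}), and show that the number of transitions is unbounded (Theorem \ref{t4}). Two devices are borrowed: the reduced energy of Lemou, Luz and M\'ehats \cite{LLM}, and the linearization of the energy constraint used by Turkington and Whitaker \cite{TW}.

Section II sets up the model and the variational problem, and section III describes the states of minimal energy. The variational problem is solved in section IV. Section V deals with the transition energy and the case $n=2$, section VI with the continuum limit, and section VII with re-entrant phases. Section VIII concludes.

\section{The HMF model}

The model consists of $N$ rotors with Hamiltonian
\[
\mathcal H=\sum_i\frac{p_i^2}{2}+\frac1{2N}\sum_{i,j}\bigl(1-\cos(\theta_i-\theta_j)\bigr).
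\]
We write $x=(\theta,p)$ and $dx=d\theta\,dp$. As $N\to\infty$, the distribution function obeys
\[
\partial_tf+p\,\partial_\theta f-(M_x\sin\theta-M_y\cos\theta)\,\partial_pf=0,\qquad M_x+iM_y=\int e^{i\theta}f\,dx .
\]
Let $M=|M_x+iM_y|$. When discussing a given state, we rotate it so that $M_x=M$ and $M_y=0$. The conserved energy is
\[
H[f]=K+\frac{1-M^2}{2},\qquad K=\int\frac{p^2}2f\,dx .
\]

Throughout, initial conditions have unit mass, finite energy and zero momentum, and satisfy $0\le f\le\bareta$ for a fixed constant $\bareta$. The dynamics also conserves the level measure $\gamma(B)=|\{f\in B\}|$, $B\subset(0,\bareta]$. We set
\[
V=\int d\gamma=|\{f>0\}|,\qquad Q=\int\eta^2d\gamma=\int f^2dx .
\]
An $n$-level water-bag has $\gamma=\sum_j\alpha_j\delta_{f_j}$, with $f_1>\dots>f_n>0$.

Suppose that $V<\infty$. A \emph{mixed state} is a function $\rho(x,\eta)\ge0$ such that
\[
\int\rho\,dx=1\quad\text{for $\gamma$-a.e. }\eta,\qquad \sigma(x):=\int\rho\,d\gamma\le1 .
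\]
Its coarse-grained distribution is $\bar f=\int\eta\rho\,d\gamma$, and its entropy is
\begin{equation}\label{S}
S[\rho]=-\int d\gamma\int\rho\ln\frac{\rho}{\sqrt\eta}\,dx-\int(1-\sigma)\ln(1-\sigma)\,dx .
\end{equation}
For a water-bag, $\rho_j=\alpha_j\rho(\cdot,f_j)$ is the local probability of level $f_j$, and $\rho_0=1-\sigma$ is that of the vacuum. Then $S$ differs by a constant from the usual entropy $S_{LB}=-\sum_{j=0}^n\int\rho_j\ln\rho_j\,dx$. The factor $\sqrt\eta$ in (\ref{S}) keeps $S<+\infty$ when levels accumulate at zero.

A \emph{Lynden-Bell (LB) state} at energy $E$ is a global maximizer of $S$ among mixed states with $H[\bar f]=E$. The maximizers will turn out to be even in $p$, so the momentum constraint can be omitted.

\section{The generalized water-bag}

For $m\ge0$ let $h_m=p^2/2-m\cos\theta$, and let $a_m(x)$ be the area of $\{h_m<h_m(x)\}$. The map $a_m$ sends $dx$ to Lebesgue measure on $(0,\infty)$. Write $h_m=\epsilon_m(a_m)$. Then
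\[
\epsilon_0(a)=\frac{a^2}{32\pi^2},\qquad |\epsilon_m-\epsilon_{m'}|\le|m-m'| .
\]
The separatrix encloses the area $16\sqrt m$. Away from it, the density of states $\tau_m(a)=1/\partial_a\epsilon_m(a)$ is positive and continuous in $(m,a)$ for $a>0$.

For a nonincreasing profile $G(a)\ge0$ of unit mass, define as in \cite{LLM}
\[
J_G(m)=\frac{1+m^2}{2}+\int_0^\infty\epsilon_m(a)G(a)\,da .
\]
We write $J=J_{f^\sharp}$, where $f^\sharp(a)$ is the nonincreasing rearrangement of the initial condition. For any distribution $\bar f$,
\begin{equation}\label{lin}
H_m[\bar f]:=\frac{1+m^2}{2}+\int h_m\bar f\,dx=H[\bar f]+\frac{(m-M)^2}{2}.
\end{equation}
Every mixed state, and every rearrangement of $f$, satisfies
\begin{equation}\label{maj}
\int_B\bar f\,dx\le\int_0^{|B|}f^\sharp\,da ,
\end{equation}
because $w(\eta)=\int_B\rho\,dx$ obeys $0\le w\le1$ and $\int w\,d\gamma\le|B|$. Taking for $B$ the sublevel sets of $h_m$ gives
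\begin{equation}\label{low}
H_m[\bar f]\ge J(m),\qquad H[\bar f]\ge J(M).
\end{equation}
The first inequality is an equality for $f^\sharp(a_m)$. Hence the least possible energy is $E_{\min}=\min J$. If $m$ minimizes $J$, we call $f^\sharp(a_m)$ a \emph{ground state}. By (\ref{lin}) its magnetization is $m$, so $m<1$.

The shear $p\mapsto p+t\sin\theta$ of a ground state preserves the levels, the magnetization and the zero momentum. It produces initial conditions of every energy $E\ge E_{\min}$.

Consider now a single layer of area $A$, with energy $e_A(m)=\int_0^A\epsilon_m\,da$. Rescaling $p$ shows that
\[
e_A(0)-e_A(m)=\frac{m^2}{2A}\,g(m/A^2)
\]
for a continuous function $g$. Using a strip as a trial set gives $g\ge0$, and $|\epsilon_m-\epsilon_0|\le m$ gives $g(\infty)=0$.

Two values of $g$ will be needed. If the layer is $|p|<P(\theta)$, then $e_A=\int(P^3/3-2mP\cos\theta)\,d\theta$. For small $m$ one has $P=A/4\pi+(4\pi m/A)\cos\theta+O(m^2)$, with $\int P\,d\theta=A/2$. For $m=A^2/256$ the boundary is the separatrix $P=2\sqrt m\cos(\theta/2)$. In that case $e_A=Am/9$, and the mean of $\cos\theta$ over the layer is $1/3$. Therefore
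\begin{equation}\label{gval}
g(0)=8\pi^2\simeq79.0,\qquad g(1/256)=\frac{4096}{3\pi^2}-\frac{512}{9}\simeq81.4 .
\end{equation}

Slice a profile $G$ into layers of area $A(y)=|\{G>y\}|$, for $0<y<\sup G$. This gives
\begin{equation}\label{R}
J_G(m)-J_G(0)=\frac{m^2}{2}\bigl[1-R_G(m)\bigr],\qquad R_G(m)=\int g\Bigl(\frac m{A(y)^2}\Bigr)\frac{dy}{A(y)} .
\end{equation}
Let $\chi_G=R_G(0)=8\pi^2\int dy/A(y)$. Fatou's lemma, followed by the Cauchy-Schwarz inequality with $\int A\,dy=1$, yields
\begin{equation}\label{stab}
0\text{ minimizes }J_G\ \Longrightarrow\ \chi_G\le1\ \Longrightarrow\ \sup G\le f_c:=\frac1{2\sqrt2\,\pi}.
\end{equation}

\section{The generalized $n$-levels equilibrium}

We first treat the external field $m\ge0$ and the temperature $T=1/\beta>0$ as parameters. The \emph{Gibbs state} is
\begin{equation}\label{gibbs}
\rho_{\beta,m}=\sqrt\eta\,z(\eta)\,e^{-\beta\eta h_m-\psi},\qquad
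\psi=\ln\Bigl(1+\int\sqrt\eta\,z(\eta)\,e^{-\beta\eta h_m}d\gamma\Bigr).
\end{equation}
In the variable $u=\sqrt\eta\,p$, the area constraints read
\begin{equation}\label{z}
\frac1{z(\eta)}=\int\omega_\eta\,d\theta\,du,\qquad
\omega_\eta=\exp\Bigl[-\frac{\beta u^2}2+\beta\eta m\cos\theta-\psi\Bigl(\theta,\frac u{\sqrt\eta}\Bigr)\Bigr].
\end{equation}
Since $\psi\to0$ as $|p|\to\infty$, we set $\omega_0=e^{-\beta u^2/2}$. The equations then make sense even if $\gamma$ has an atom at zero. Such an atom does not affect $\psi$.

\begin{lemma}\label{l1}
For every finite measure $\gamma$ on $[0,\bareta]$, equations (\ref{gibbs}) and (\ref{z}) have a unique positive continuous solution $z$ on $[0,\bareta]$. Both $z$ and $\psi$ depend continuously, in the uniform norm, on $(\gamma,\beta,m)$, with the weak topology on $\gamma$.
\end{lemma}

\begin{proof}
For finitely many positive levels, minimize the function
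\[
\int\ln\Bigl(1+\sum_je^{\mu_j-\beta f_jh_m}\Bigr)dx-\sum_j\alpha_j\mu_j .
\]
Put $\mu_+=\max(0,\mu_1,\dots,\mu_n)$. Restricting the integral to a bounded set of area $2V$ bounds this function below by $V\mu_++\sum_j\alpha_j(\mu_+-\mu_j)-C$. A minimizer therefore exists. It gives a solution with $e^{\mu_j}=\alpha_j\sqrt{f_j}\,z(f_j)$, which (\ref{z}) extends to all $\eta$.

For any solution, $\sigma=1-e^{-\psi}$ is a decreasing function of $a_m$, so $\sigma\le V/a_m$. Also $a_m\ge4\pi\sqrt{(p^2-4m)_+}$. Hence there is an $L$, depending only on upper bounds for $V$ and $m$, such that
\begin{equation}\label{L}
a_m\ge2V,\qquad\sigma\le\min\Bigl(\frac12,\frac L{|p|}\Bigr),\qquad\psi\le2\sigma\qquad\text{for }|p|\ge L .
\end{equation}
Inserting $\psi\ge0$ and (\ref{L}) in (\ref{z}) bounds $z$ above and below by positive constants, locally uniformly in $(\gamma,\beta,m)$.

Along a convergent sequence of parameters, the functions $\psi$ are thus uniformly bounded, locally equi-Lipschitz and uniformly small at infinity. A subsequence converges uniformly. By (\ref{z}), $z$ then converges uniformly to a continuous function, and the limit solves the limiting equations. This gives existence for every $\gamma$, by approximation. It also gives continuity, once uniqueness is known.

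For uniqueness, discard any atom at zero. Insert (\ref{gibbs}) in (\ref{S}). For every mixed state $\rho$ of finite energy one obtains
\begin{equation}\label{id}
S[\rho]-\beta\int h_m\bar f\,dx=\int\psi\,dx-\int\ln z\,d\gamma-\int D_\eta\,d\gamma-D_{\rm vac},
\end{equation}
where
\[
D_\eta=\int\rho\ln\frac\rho{\rho_{\beta,m}}dx\ge0,\qquad
D_{\rm vac}=\int\Bigl[(1-\sigma)\ln\frac{1-\sigma}{1-\sigma_{\beta,m}}+\sigma-\sigma_{\beta,m}\Bigr]dx\ge0 .
\]
So $\rho_{\beta,m}$ is the only maximizer of the left side of (\ref{id}). This determines $\psi$, and hence $z$.
\end{proof}

Let $\gamma$ be the level measure of an initial condition. The Gibbs state has $\bar f=F(h_m)=G(a_m)$, with $F=-T\,d\psi/dh$. Moreover $-TF'=v$, where $v=\int\eta^2\rho\,d\gamma-\bar f^2$ is the local variance of the levels \cite{Chav2}. In particular $0<v\le\bareta^2/4$, the profile $G$ is decreasing, and $M\geq0$. Integration by parts in $p$, together with $\psi\ge\sigma$, gives
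\begin{equation}\label{vir}
2K=T\int\psi\,dx\ge TV,\qquad\int p^2v\,dx=T .
\end{equation}

Denote by $\cE(\beta,m)=H_m[\bar f]=J_G(m)$ and $s(\beta,m)=S[\rho_{\beta,m}]$ the energy in the field $m$ and the entropy. By (\ref{id}) and (\ref{vir}),
\[
\cE=\frac{1+m^2}2+K-mM,\qquad s=\beta(3K-mM)-\int\ln z\,d\gamma,
\]
where
\[
K=\int z\,d\gamma\int\frac{u^2}2\,\omega_\eta\,d\theta\,du,\qquad M=\int\eta z\,d\gamma\int\cos\theta\,\omega_\eta\,d\theta\,du .
\]
These formulas define $\cE$ and $s$ also in the presence of an atom at zero. By Lemma \ref{l1} they are continuous in $(\gamma,\beta,m)$. An atom $W\delta_0$ adds $WT/2$ to $\cE$, and adds $(W/2)\ln T$ plus a constant to $s$.

Such atoms arise as limits. If $f^{(k)}\to f$ in $L^1$ and $V_k\to V+W<\infty$, then $W\ge0$ by Fatou's lemma, and
\begin{equation}\label{weak}
\gamma_k\to\gamma+W\delta_0\quad\text{weakly}.
\end{equation}
To check this, test against constants and against Lipschitz functions vanishing at zero. Here and below, an index $k$ refers to $f^{(k)}$.

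Two facts will be used repeatedly.

\emph{Comparison.} By (\ref{id}), $H_m[\bar f]\le\cE(\beta,m)$ implies $S[\rho]\le s(\beta,m)$, with equality only for $\rho=\rho_{\beta,m}$. Applying (\ref{id}) to two temperatures shows that $\cE$ and $s$ increase strictly with $T$. In particular $\cE>J$.

\emph{Transport.} Suppose that a mixed state depends on $x$ only through $a_m$ and has a nonincreasing profile $G$. Replacing $a_m$ by $a_{m'}$ gives a mixed state with the same entropy and with $H_{m'}=J_G(m')$.

\begin{lemma}\label{l2}
Every Gibbs state satisfies
\begin{equation}\label{L2}
\|G-f^\sharp\|_2^2\le\int v\,dx\le(3\pi^2\bareta^4T)^{1/3}.
\end{equation}
Suppose that $f^{(k)}\to f$ in $L^1$, $V_k\to V+W<\infty$, $T_k\to0$, and $m_k$ is bounded. Then $\cE_k(\beta_k,m_k)-J_k(m_k)\to0$. Moreover, for each fixed $(\beta_0,m_0)$, one has $s_k(\beta_k,m_k)<s_k(\beta_0,m_0)$ for large $k$.
\end{lemma}

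\begin{proof}
Since $G$ decreases, (\ref{maj}) gives $\int G(f^\sharp-G)\,da\ge0$. Hence $\|G-f^\sharp\|_2^2\le Q-\|G\|_2^2=\int v\,dx$. Among functions $0\le v\le\bareta^2/4$ with $\int p^2v\,dx=T$, the integral is largest when $v=\bareta^2/4$ on a strip around $p=0$ and vanishes elsewhere. This proves (\ref{L2}).

Integration by parts, the monotonicity of $\psi$ in $|p|$, and (\ref{L}) give
\[
\int_{|p|>2L}p^2\bar f\,dx=T\Bigl[4L\int\psi(\theta,2L)\,d\theta+\int_{|p|>2L}\psi\,dx\Bigr]\le2T\int_{|p|>L}\psi\,dx\le4TV .
\]
The function $f^\sharp(a_m)$ vanishes for $|p|>2L$. Using (\ref{L2}) on $|p|\le2L$, we obtain $\cE_k(\beta_k,m_k)-J_k(m_k)\to0$.

Equality of the masses gives $\|G_k-f_k^\sharp\|_1\le2\sqrt{V_k}\,\|G_k-f_k^\sharp\|_2\to0$. As $\epsilon_{m_0}-\epsilon_{m_k}$ is bounded, it follows that $J_{G_k}(m_0)-J_k(m_0)\to0$. Rearrangement is a contraction in $L^1$ and the areas $V_k$ are bounded, so $J_k(m_0)\to J(m_0)$. On the other hand, by (\ref{weak}),
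\[
\cE_k(\beta_0,m_0)\to\cE(\beta_0,m_0)+WT_0/2>J(m_0).
\]
Transport to the field $m_0$, followed by comparison, proves the last claim.
\end{proof}

By Lemma \ref{l2} and (\ref{vir}), $\cE(\beta,m)$ increases from $J(m)$ to infinity as $T$ goes from zero to infinity. For $J(m)<E$ there is thus a unique $\beta(m)$ with $\cE(\beta(m),m)=E$.

\begin{theorem}\label{t1}
Let $V<\infty$ and $E>E_{\min}$. LB states exist. Up to rotation, they are exactly the Gibbs states whose parameters solve
\begin{equation}\label{P}
\max\{s(\beta,m)\ :\ \cE(\beta,m)\le E\}.
\end{equation}
Each of them has $M=m$ and $\cE=E$, and its magnetization is a global minimizer of $J_G$.
\end{theorem}

\begin{proof}
Let $m_0$ minimize $J$. The pair $(\beta(m_0),m_0)$ is feasible. On the feasible set, $\cE\ge(1-m)^2/2+TV/2$ bounds $m$ and $T$ from above. By Lemma \ref{l2}, pairs with sufficiently small $T$ have less entropy than $(\beta(m_0),m_0)$. So (\ref{P}) has a solution, and monotonicity in $T$ gives $\cE=E$ there.

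Take a solution and suppose that $J_G(m')<J_G(m)=E$ for some $m'$. Then $J(m')<E$. Transport and comparison give $s(\beta,m)<s(\beta(m'),m')$, a contradiction. So $m$ minimizes $J_G$. By (\ref{lin}), and (\ref{low}) applied to the profile $G$,
\[
J_G(M)\le H[\bar f]=J_G(m)-\tfrac12(m-M)^2 .
\]
Hence $M=m$ and $H[\bar f]=E$.

Now let $\rho$ be any mixed state of energy $E$ and magnetization $M$. If $J(M)<E$, comparison gives $S[\rho]\le s(\beta(M),M)$, with equality only for the Gibbs state.

If $J(M)=E$, then (\ref{maj}) is an equality on every sublevel set of $h_M$. Average $\rho$ over the level curves of $h_M$. The result has profile $f^\sharp$ and, by concavity, no less entropy. Transport it to the field $m_0$, where it has $H_{m_0}=E_{\min}<E$. Comparison gives $S[\rho]<s(\beta(m_0),m_0)$.
\end{proof}

The last assertion of the theorem says that an LB state is the ground state of its own coarse-grained levels. Relations among variational principles of this kind are discussed in \cite{Bouchet}.

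For a water-bag, the solution has Lynden-Bell's form
\[
\bar f=\frac{\sum_jf_j\,e^{\mu_j-\beta f_jh_M}}{1+\sum_je^{\mu_j-\beta f_jh_M}} .
\]
Equation (6) of \cite{source} imposes $\rho_j=\alpha_j\bar f$. This reduces the problem to that of a single water-bag of height $1/V$, and equation (17) of \cite{source} is the corresponding Fermi-Dirac profile. For $n\ge2$ it is never an LB state. Indeed, both profiles are analytic in $h$, and their limits as $h\to-\infty$ are $1/V$ and $f_1>1/V$.

\section{The transition energy and the case $n=2$}

For $m=0$, the substitution $y=F(p^2/2)$, $A(y)=4\pi p$ gives
\begin{equation}\label{chi}
\chi_G=\frac\beta2\int v\,dx=\frac1{2T}\Bigl(Q-\int\bar f^2dx\Bigr).
\end{equation}
The stability of the homogeneous phase is thus governed by the part of $Q$ lost in coarse-graining. Put $K_V=V^2/96\pi^2$ and
\[
E_-=\frac12+\frac V4(Q-f_c),\qquad E_+=\frac12+\frac14\Bigl(\sqrt{K_V}+\sqrt{K_V+VQ}\Bigr)^2 .
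\]

\begin{theorem}\label{t2}
Let $V<\infty$ and $E>E_{\min}$.

(a) If $E<E_-$, every LB state is magnetized.

(b) If $E\ge E_+$, the LB state is unique and homogeneous. If $\kappa=\int\sqrt f\,dx/(2\pi^{3/2}\sqrt Q)<1$, the same holds for $E\ge\frac12+\frac{VQ}{4(1-\kappa)}$.
\end{theorem}

\begin{proof}
(a) For a homogeneous LB state, Theorem \ref{t1} and (\ref{stab}) give $\chi_G\le1$ and $\int\bar f^2dx\le f_c$. Then (\ref{chi}) gives $2T\ge Q-f_c$, and (\ref{vir}) gives $E\ge E_-$.

(b) We first show that a homogeneous Gibbs state with $T\ge Q/2$ is the unique LB state at its energy. Let $\rho$ have the same energy and magnetization $M$. Its kinetic energy is then larger by $M^2/2$, and (\ref{id}) gives
\[
S[\rho]-s(\beta,0)\le\frac{\beta M^2}2-\int D_\eta\,d\gamma .
\]
Put $M_\eta=|\int e^{i\theta}\rho\,dx|$. The state $\rho_{\beta,0}$ is uniform in $\theta$, so the variational formula for relative entropy gives
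\[
D_\eta\ge tM_\eta-\ln\int e^{t\cos\theta}\frac{d\theta}{2\pi}>tM_\eta-\frac{t^2}4\qquad(t>0).
\]
Hence $D_\eta\ge M_\eta^2$, strictly if $M_\eta>0$. Since $M^2\le Q\int M_\eta^2\,d\gamma$, we get $S[\rho]<s(\beta,0)$ when $M>0$. When $M=0$, comparison applies directly.

Because $\cE(\beta,0)=K+1/2$ increases with $T$, it remains to bound $K$ at $T=Q/2$. Define
\[
\xi(p)=\int_0^p\frac\sigma\psi\,dp',\qquad q(p)=\int_0^{|p|}\sigma\,dp' .
\]
From $\sigma\le\psi\le\sigma/(1-\sigma)$ we get $0\le|p|-|\xi|\le q$. From $\partial_p\psi=-\beta p\bar f$ we get $V=\int\psi\,\xi'\,dx=\beta\int\xi p\bar f\,dx$. Therefore
\[
2K-TV=\int(p-\xi)\,p\,\bar f\,dx\le\sqrt{2K}\,\Bigl(\int q^2\bar f\,dx\Bigr)^{1/2}.
\]
Under the probability measure $\sigma\,dx/V$, the variable $q$ is uniform on $(0,V/4\pi)$. The ratio $\bar f/\sigma$ is the mean of $\eta$ under a measure proportional to $\sqrt\eta\,ze^{-\beta\eta p^2/2}d\gamma$, so it is nonincreasing in $|p|$. Chebyshev's inequality for oppositely ordered functions then gives $\int q^2\bar f\,dx\le V^2/48\pi^2=2K_V$. Thus
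\[
K-\sqrt{KK_V}\le TV/2 .
\]
At $T=Q/2$ this says that $K\le E_+-1/2$.

For the second bound, $e^{-\psi}$ increases with $|p|$, so $1=\int\rho\,dx\ge(2\pi)^{3/2}\sqrt{T/\eta}\;\rho|_{p=0}$. At $T=Q/2$, integration in $\eta$ gives $\sigma\le\sigma|_{p=0}\le\kappa$. Then $\psi\le\sigma/(1-\kappa)$, and (\ref{vir}) gives $K\le VQ/[4(1-\kappa)]$.
\end{proof}

The bounds are sharp in the dilute limit. Replace the levels by those of $\lambda f(\theta,\lambda p)$. Then $V$ becomes $V/\lambda$ and the product $VQ$ is unchanged. As $\lambda\to\infty$, every transition therefore occurs at
\[
E_c=\frac12+\frac{VQ}4+O(1/\lambda).
\]
One has $VQ\ge1$, with equality only for a single level. For $n=2$, $VQ=1+\alpha_1\alpha_2(f_1-f_2)^2$, so that
\[
E_c\to\frac34+\frac{\alpha_1\alpha_2(f_1-f_2)^2}{4}.
\]
This takes every value above $3/4$, whereas the profile of \cite{source} gives $3/4$ for all levels. The transition energy is thus sensitive to the levels in general.

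The discrepancy is also large away from the dilute limit. Take $f_1=1$, $\alpha_1=1/2$, $f_2=1/20$ and $\alpha_2=10$. Then $E_->1.58$, while the single water-bag with the same $V$ has $E_+<0.99$. For $0.99\le E\le1.58$, the ansatz of \cite{source} predicts a homogeneous state, but every LB state is magnetized.

\section{The continuum limit}

We now approximate an arbitrary initial condition $f$ by water-bags. The outcome depends on the areas of their supports.

\begin{theorem}\label{t3}
Let $f^{(k)}\to f$ in $L^1$, with $V_k<\infty$. Let $\bar f_k$ be the coarse-grained distributions of LB states for $f^{(k)}$, with parameters $(\beta_k,M_k)$, at energies $E_k>E_{\min,k}$ converging to $E<\infty$.

(a) Suppose that $V_k\to V+W<\infty$ and $E>E_{\min}$. Then $(\beta_k,M_k)$ is relatively compact in $(0,\infty)\times[0,1]$, and every limit point solves
\begin{equation}\label{bath}
\max\Bigl\{s(\beta,m)+\frac W2\ln T\ :\ \cE(\beta,m)+\frac W2T\le E\Bigr\}.
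\end{equation}
Along the corresponding subsequence, $\bar f_k$ and $v_k$ converge in $L^1$ to the mean and variance of $\rho_{\beta,m}$. For $W=0$ the limit is an LB state for $f$.

(b) Suppose that $V_k\to\infty$, as must happen if $V=\infty$. Then
\[
\|\bar f_k-f_k^\sharp(a_{M_k})\|_2^2\le(6\pi^2\bareta^4E_k/V_k)^{1/3}.
\]
The sequence $\bar f_k$ is relatively compact in $L^1$, and every limit point is a ground state of $f$, whatever the value of $E$.
\end{theorem}

\begin{proof}
In both cases, (\ref{vir}) and $K\le E_k$ give $T_k\le2E_k/V_k$.

(a) Since $E>E_{\min}$, some pair is strictly feasible for (\ref{bath}). By (\ref{weak}) and continuity, every strictly feasible pair is feasible for the $k$th problem when $k$ is large. Lemma \ref{l2} then excludes $T_k\to0$ along any subsequence, which gives compactness.

By continuity, a limit point is feasible and has at least the entropy of every strictly feasible pair. Every feasible pair is a limit of strictly feasible ones, obtained by lowering $T$. So the limit point solves (\ref{bath}). Lemma \ref{l1} gives pointwise convergence of $\bar f_k$ and $v_k$. Convergence in $L^1$ follows from the equality of the masses and from $v_k\le\bareta\bar f_k$.

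(b) The estimate is (\ref{L2}). The $f_k^\sharp$ are uniformly bounded and converge to $f^\sharp$ in $L^1$. So $G_k\to f^\sharp$ in $L^2$, and also in $L^1$ because all masses equal one. Take a subsequence with $M_k\to m_\infty$. By Theorem \ref{t1}, for every $m\ge0$,
\[
0\le J_{G_k}(m)-J_{G_k}(M_k)=\frac{m^2-M_k^2}2+\int(\epsilon_m-\epsilon_{M_k})\,G_k\,da .
\]
The factor $\epsilon_m-\epsilon_{M_k}$ is bounded and converges uniformly, so the right side tends to $J(m)-J(m_\infty)$. Thus $m_\infty$ minimizes $J$. Finally, $f^\sharp(a_{M_k})\to f^\sharp(a_{m_\infty})$ almost everywhere, and hence in $L^1$. Therefore $\bar f_k=G_k(a_{M_k})$ has the same limit.
\end{proof}

Levels of vanishing height and total area $W$ thus act as a heat bath of capacity $W/2$, although they carry no mass. When their area diverges, they take all of the excess energy $E-E_{\min}$ to infinite momenta. This is a rigorous, self-consistent counterpart of the cutoff dependence found in \cite{Ewart}. It differs from the approach to a ground state described in \cite{Nastac}, which comes from a dynamical change of the levels.

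In case (b), the homogeneous phase generically disappears. By (\ref{stab}), $\liminf M_k>0$ at every energy as soon as $\chi_{f^\sharp}>1$. This holds if $\sup f>f_c$. It also holds if $f$ is of class $C^2$, vanishes at infinity, and has only nondegenerate global maxima. In that case $A(y)\le C(\sup f-y)$ near the top, so $\chi_{f^\sharp}=\infty$.

This prediction can be compared with the true dynamics. Faou and Rousset \cite{FR} consider smooth, rapidly decaying homogeneous equilibria that satisfy the Penrose condition. They prove that $M(t)\to0$ for all sufficiently small perturbations in a weighted Sobolev space of high order. Their section on kernels with finitely many modes covers either sign of the interaction. The result applies to
\[
f=(2\pi)^{-3/2}(1+\varepsilon\cos\theta)\,e^{-p^2/2}
\]
for small $\varepsilon>0$, since this Maxwellian has twice the critical temperature. But $f$ has $V=\infty$ and a nondegenerate maximum. Every uniformly bounded water-bag approximation with convergent energies therefore predicts a magnetized QSS, while the Vlasov solution loses its magnetization.

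\section{Re-entrant phases}

We return to finitely many levels and write
\[
f^\sharp=\sum_jc_j\mathbf 1_{[0,A_j)},\qquad c_j=f_j-f_{j+1},\qquad A_j=\alpha_1+\dots+\alpha_j,
\]
with $f_{n+1}=0$. Define
\[
R(m)=R_{f^\sharp}(m)=\sum_j\frac{c_j}{A_j}\,g(m/A_j^2),\qquad\Gamma(m)=\sum_j\frac{\tau_m(A_j)}{c_j}.
\]
A low step hardly changes $R$, which controls the energy. It dominates $\Gamma$, which will be seen to control the entropy at low temperature.

For an LB state, set $Y=\beta\int v\sin^2\theta\,dx$. Integration by parts in $\theta$ gives $M=MY$. Together with (\ref{chi}), this yields
\begin{equation}\label{Y}
Y=1\quad\text{if }M>0,\qquad Y=\chi_G\quad\text{if }M=0 .
\end{equation}

\begin{lemma}\label{l3}
Fix a water-bag, and let $Z$ be the set of minimizers of $J$. Assume that $A_j\ne16\sqrt m$ for all $j$ and all $m\in Z$. As $E\downarrow E_{\min}$, every limit point of $M$ lies in $Z$ and maximizes $\Gamma$ on $Z$. Along any such sequence with $M\to0$, one has $Y\to R(0)$.
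\end{lemma}

\begin{proof}
Put $\Delta=E-E_{\min}$ and take a sequence with $M\to m_1$. By (\ref{low}), $m_1\in Z$. Regard the LB state as a function of $a=a_M$, and set
\[
\sigma_j=\rho_1+\dots+\rho_j,\qquad d_j=|\sigma_j-\mathbf 1_{a<A_j}|,\qquad\ell_j=c_j|\epsilon_M(a)-\epsilon_M(A_j)| .
\]
Since $G=\sum_jc_j\sigma_j$ and $\int\sigma_j\,da=A_j$,
\[
\sum_j\int\ell_jd_j\,da=E-J(M)\le\Delta .
\]
Let $b(d)=-d\ln d-(1-d)\ln(1-d)$. The level at a point is determined by the $n$ events that it is at least $f_j$. Subadditivity of entropy therefore gives $S_{LB}\le\sum_j\int b(d_j)\,da$. For every $t>0$ one has $b(d)\le\ell d/t+\ln(1+e^{-\ell/t})$.

Linearize $\ell_j$ near $A_j$; the rest of the integral is exponentially small as $t\to0$. Using $\int_{\mathbb R}\ln(1+e^{-|y|})\,dy=\pi^2/6$, we find
\[
S_{LB}\le\frac\Delta t+\frac{\pi^2}6\,t\,\bigl(\Gamma(m_1)+o(1)\bigr).
\]
Optimizing over $t$ gives $S_{LB}^2\le\frac{2\pi^2}3\Gamma(m_1)\Delta\,(1+o(1))$.

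For a lower bound, take $m\in Z$ and $a=a_m$. Choose fixed small disjoint intervals centered at the $A_j$. On the $j$th interval set
\[
\sigma_j=\bigl[1+e^{c_j(a-A_j)/(t\tau_m(A_j))}\bigr]^{-1},
\]
and elsewhere set $\sigma_j=\mathbf 1_{a<A_j}$. The area constraints hold by symmetry. The usual Sommerfeld integrals give, as $t\to0$,
\[
S_{LB}\sim\frac{\pi^2}3\,t\,\Gamma(m),\qquad H_m-E_{\min}\sim\frac{\pi^2}6\,t^2\,\Gamma(m).
\]
Choose $t$ so that $H_m=E$. By comparison, the maximal entropy satisfies $S_{LB}^2\ge\frac{2\pi^2}3\Gamma(m)\Delta\,(1-o(1))$. Hence $\Gamma(m_1)\ge\Gamma(m)$.

Suppose now that $M\to0$. Then $T\to0$, since otherwise a limiting Gibbs state would have $\cE=E_{\min}$. By (\ref{L2}), $G\to f^\sharp$ and $\bar f\to f^\sharp(4\pi|p|)$ in $L^1$. Put $p_1=A_1/16\pi$. Let $\zeta(p)$ be a smooth even cutoff that vanishes near zero and equals one for $|p|\ge p_1$. Since $\beta v=-p^{-1}\partial_p\bar f$,
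\[
\beta\int\zeta v\sin^2\theta\,dx=\int\bar f\,\partial_p(\zeta/p)\sin^2\theta\,dx\to8\pi^2\sum_j\frac{c_j}{A_j}=R(0).
\]

It remains to treat the strip $|p|\le p_1$. By monotonicity, $G(A_1/2)\to f_1$, so eventually $\rho_1\ge1/2$ on the curve $a_M=A_1/2$. For small $M$, the value of $h_M$ on the strip is at least $p_1^2$ below its value on that curve. Each ratio $\rho_i/\rho_1$ is proportional to $e^{\beta(f_1-f_i)h_M}$, with $f_0=0$ for the vacuum. Hence $v\le f_1^2(1-\rho_1)\le f_1^2e^{-\beta c_1p_1^2}$ on the strip, and its contribution to $Y$ tends to zero.
\end{proof}

\begin{theorem}\label{t4}
For every $n\ge2$ there are an $n$-level water-bag and energies $E^{(1)}>\dots>E^{(n)}>E_{\min}$ with the following properties. At $E^{(j)}$, all LB states are homogeneous if $j$ is odd and magnetized if $j$ is even. For $2\le j\le n-1$, the interval $(E^{(j+1)},E^{(j)})$ contains a first order transition, where LB states of different magnetization coexist.
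\end{theorem}

\begin{proof}
\emph{Starting point.} Take the single water-bag with $A_1^2=\max g$. By (\ref{gval}), $\max R=1>R(0)$. By (\ref{R}), $J$ is minimized at zero and on the set $\{R=1\}$, which is a compact subset of $(0,1)$.

This set does not contain $A_1^2/256$. If it did, then $A_1^2=g(1/256)$, and the magnetization of the ground state would give $A_1^2/256=1/3$. These two equalities contradict (\ref{gval}).

Fix a compact set $I\subset(0,1)$ that contains $\{R=1\}$ in its interior and avoids $A_1^2/256$. Fix also $m_b\in(0,\min I)$. Call a water-bag \emph{balanced} if $\max R=1$, this maximum is attained only in the interior of $I$, and no $A_j$ belongs to $16\sqrt I$. For such a bag, $Z$ consists of zero and a nonempty subset of $I$. Moreover $R(0)<1$ and $J(m_b)>E_{\min}$.

\emph{Adding a level.} Add to a balanced bag a step $c\mathbf 1_{[0,A)}$, where $A\notin16\sqrt I$ differs from all the $A_j$. Then multiply all heights by $\nu$ and all areas by $\lambda$. This multiplies the mass by $\nu\lambda$ and replaces $R(m)$ by $(\nu/\lambda)R(m/\lambda^2)$. Choose $\nu$ and $\lambda$ so that the mass and $\max R$ are again one.

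As $c\to0$, we have $\nu,\lambda\to1$, and the new $R$ converges uniformly to the old one. The new bag is therefore balanced for small $c$. In addition, $c\,\Gamma(m)\to\tau_m(A)$ uniformly on $\{0\}\cup I$. There are two useful choices of $A$.

If $A>16$, the orbit lies outside the separatrix for every $m\in I$. Then $A=2\int P\,d\theta$ and $\tau_m(A)=2\int d\theta/P$, with $P$ nonconstant. The Cauchy-Schwarz inequality gives $\tau_m(A)>16\pi^2/A=\tau_0(A)$. Fix $c$ small. By Lemma \ref{l3}, at all energies close enough to its $E_{\min}$, the new bag has the property
\[
\text{(M):\quad every LB state has }M>m_b .
\]
If instead $A$ is small, $\tau_m(A)$ is close to the harmonic period $2\pi/\sqrt m$, uniformly on $I$. So $\tau_m(A)<\tau_0(A)$. Fix $c$ small. By Lemma \ref{l3} and (\ref{Y}), at all energies close enough to its $E_{\min}$, the new bag has the property
\[
\text{(H):\quad every LB state has }M=0\text{ and }Y<1 .
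\]

\emph{Persistence.} Suppose that the added step has $A<V$. As $c\to0$, Theorem \ref{t3}(a) applies with $W=0$. At a fixed energy above $E_{\min}$, it shows that limit points of $(M,Y)$ belong to LB states of the old bag. In view of (\ref{Y}), both (M) and (H) at that energy survive the addition of a sufficiently low step.

\emph{Induction.} First add a step with $A=17$. This gives a two-level bag with $V>16$, which has property (M) at some $E^{(2)}\in(E_{\min},J(m_b))$. Then add steps with $A$ small and with $A\in(16,V)$ alternately.

At each stage, take $c$ so small that the earlier energies stay above $E_{\min}$ and keep their properties, and that $V>16$ and $E^{(2)}<J(m_b)$ remain true. Choose the next $E^{(j)}$ below the earlier ones and close enough to the new $E_{\min}$. After reaching $n$ levels, take $E^{(1)}>\max(E^{(2)},E_+)$.

\emph{Coexistence.} For $E\le E^{(2)}$, (\ref{low}) excludes $M=m_b$. Consider the set of energies in $[E^{(j+1)},E^{(j)}]$ that admit an LB state with $M<m_b$, and the set of those that admit one with $M>m_b$. Both are nonempty, and together they cover the interval. Both are closed, by Theorem \ref{t3}(a) with $f^{(k)}=f$. They therefore intersect, necessarily at an interior point.
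\end{proof}

The barrier at $m_b$ also constrains the Vlasov flow, since $J(M(t))\le E$ at all times. Shearing the homogeneous and the magnetized ground states gives two initial conditions with the same levels and the same energy $E^{(j)}$, $j\ge2$. They stay on opposite sides of $m_b$ forever, so one of them never reaches the predicted phase.

\section{Conclusions}

The Lynden-Bell problem for the HMF model has been reduced, for any distribution of levels with finite area, to a maximization over the temperature and the magnetization. Its solution is not a single Fermi-Dirac profile when there are several levels. The transition energy depends on the levels, and tends to $1/2+VQ/4$ in the dilute limit. Away from that limit, Theorem \ref{t2} leaves a window in which we have not classified all phase diagrams. Theorem \ref{t4} shows that this window can contain arbitrarily many transitions.

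The passage to smooth profiles proposed in \cite{source} is valid when the areas of the supports converge to the finite area of the limit. Otherwise the low levels act as a heat bath. When their area diverges, the theory returns a ground state and retains no memory of the energy. These results describe what the maximum entropy principle predicts, and the examples of sections VI and VII show that the Vlasov dynamics need not follow it. Identifying the initial conditions for which it does remains open.

\end{document}
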